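\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{ithmA}{Theorem \ref{fp}}
\newtheorem*{ithmB}{Theorem \ref{finitecd}}
\newtheorem*{ithmC}{Theorem \ref{criterion}}
\newtheorem*{ithmD}{Theorem \ref{schemes}}
\newtheorem*{ithmE}{Theorem \ref{stacks}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{set}{Setup}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
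\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\dlim}{\varinjlim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathscr C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathscr O}
\newcommand{\Db}{\mathsf D^b}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Flat objects as direct limits of dualizable objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the flat modules over a monoid in a symmetric monoidal Grothendieck category are the direct limits of dualizable modules. Bak identified these direct limits with the semi-flat modules, assuming that the tensor unit is $\FP_2$. We show that this assumption is automatic, and that flat modules are semi-flat if the unit has finite projective dimension. For locally coherent module categories we give a necessary and sufficient condition. As a consequence, on a quasi-compact quasi-separated scheme with the resolution property every flat quasi-coherent sheaf is a direct limit of vector bundles. For stacks this can fail, and we determine exactly when it holds for stacks that are smooth over a noetherian scheme.
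\end{abstract}

\maketitle

\section{Introduction}

The theorem of Govorov \cite{Gov} and Lazard \cite{Laz} describes flat modules as the direct limits of finitely generated projective modules. One would like to know whether flat quasi-coherent sheaves are, in the same way, the direct limits of vector bundles (by which we always mean locally free sheaves of finite rank). Several partial answers are known:
\begin{enumerate}
\item Crawley-Boevey \cite[(5.4)]{CB} gave a positive answer in 1994 for non-singular irreducible curves and surfaces over a field.
\item Sch\"appi \cite[Thm.~1.3.1]{Sch} showed in 2012 that, if there are enough vector bundles, the direct image of the structure sheaf of a flat affine cover is such a limit. See \cite[Sec.~3]{BHM} and \cite[2.2.4]{Br} for variants.
\item Bak \cite{Bak} proved in 2016 a general theorem for module categories: if the tensor unit is $\FP_2$, the direct limits of dualizable objects are the \emph{semi-flat} objects. It applies to noetherian schemes with the resolution property, and he asked for a concrete description of the semi-flat sheaves.
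\item Positselski and \v S\v tov\'\i\v cek \cite{PS}, extending work of Estrada, Guil Asensio and Odaba\c s\i\ \cite{EGO}, showed in 2022 that flat sheaves on a quasi-compact quasi-separated scheme are direct limits of locally \emph{countably} presented flat sheaves. Positselski \cite{Pos} did the same for stacks.
\end{enumerate}

We strengthen Bak's theorem in its form for modules over a monoid \cite[Thm.~2]{Bak}. So let $\C_0$ be a closed symmetric monoidal Grothendieck category that is generated by dualizable objects and has a finitely presented unit $1$. Let $A$ be a monoid in $\C_0$ and $\cS$ a suitable class of dualizable left $A$-modules, for instance all of them. In Section~\ref{sec:dual} we remove the $\FP_2$ hypothesis.

\begin{ithmA}
In Setup~\ref{setup1}, the functor $\Ext^n(D,-)$ preserves direct limits for every dualizable $D\in\C_0$ and every $n\geq0$. Consequently, $\dlim\cS$ is the class of semi-flat left $A$-modules.
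\end{ithmA}

Semi-flatness is flatness together with a vanishing condition that involves a whole cotorsion pair. Section~\ref{sec:flat} is about when this extra condition can be dropped.

\begin{ithmB}
In Setup~\ref{setup2}, suppose that $1$ has finite projective dimension. Then $\dlim\cS$ is the class of flat left $A$-modules.
\end{ithmB}

This was known when $1$ is projective \cite[Thm.~2(3)]{Bak}. The hypothesis is not necessary, and our main result finds one that is. A resolution of $1$ by dualizable objects, with syzygies $K_n$, determines classes $\xi_n\colon 1\to K_n[n]$ in the derived category. We call a right module $C$ \emph{eventually perfect} if, for each such resolution, some $\xi_n\otimes C$ factors through a perfect complex, that is, vanishes in the singularity category.

\begin{ithmC}
In Setup~\ref{setup2}, if every finitely presented right $A$-module is eventually perfect, then $\dlim\cS$ is the class of flat left $A$-modules. The converse holds if the category of right $A$-modules is locally coherent.
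\end{ithmC}

Section~\ref{sec:ex} contains the applications. For schemes we obtain the Govorov--Lazard theorem in its original form, with no noetherian, regularity or dimension hypothesis.

\begin{ithmD}
A quasi-compact quasi-separated scheme has the resolution property if and only if it is semi-separated and every flat quasi-coherent sheaf on it is a direct limit of vector bundles.
\end{ithmD}

We also describe the acyclic and the semi-projective sheaves, which completes the answer to Bak's question, and we extend the theorem of Christensen and Holm \cite{CH} on complexes to these schemes.

For stacks the resolution property is no longer enough. Call a point \emph{tame} if it has characteristic zero or its geometric stabilizer is linearly reductive.

\begin{ithmE}
Let $X$ be a noetherian algebraic stack with affine diagonal and the resolution property. If every singular point of $X$ is tame, then every flat quasi-coherent sheaf on $X$ is a direct limit of vector bundles. The converse holds if $X$ is smooth over a noetherian scheme.
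\end{ithmE}

For example, let $G$ be a finite group and $R$ a commutative noetherian ring. The $R$-flat $RG$-modules are the direct limits of lattices exactly when $R$ is regular at every prime containing $|G|$. The extra hypotheses in the two converses cannot be omitted; see Remark~\ref{coherence} and Example~\ref{node}.

\section{Preliminaries}

\subsection{Modules over a monoid}
We start from the hypotheses of \cite[Thm.~2]{Bak}.

\begin{set}\label{setup1}
Let $(\C_0,\otimes,1,[-,-])$ be a closed symmetric monoidal Grothendieck category in which $1$ is finitely presented. Write $\cD$ for the class of dualizable objects, $D^*=[D,1]$, $H^i=\Ext^i_{\C_0}(1,-)$ and $\Gamma=H^0$. Assume that there is a set $\cG\subseteq\cD$ such that both $\cG$ and $\cG^*$ generate $\C_0$.

Let $A$ be a monoid in $\C_0$, with categories ${}_A\C$ and $\C_A$ of left and right modules and tensor product $\otimes_A\colon\C_A\times{}_A\C\to\C_0$. A left module $S$, with dual $S^*={}_A[S,A]$, is \emph{dualizable} if the canonical map $S^*\otimes_AM\to{}_A[S,M]$ is invertible for all $M$. Fix a class $\cS$ of dualizable left modules that contains $A\otimes\cG$ and is closed under extensions.
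\end{set}

We use the following facts from \cite[Sec.~4]{Bak}. The functor $(-)^*$ is a duality between $\cS$ and the class $\cS^*$ of right modules. These classes consist of finitely presented objects and generate ${}_A\C$ and $\C_A$. For $S\in\cS$ and $D\in\cD$, the functors $-\otimes_AS$ and $S^*\otimes_A-$ are exact, $(S\otimes D)^*\cong D^*\otimes S^*$, and there are natural isomorphisms
\begin{equation}\label{adj}
\Hom_A(S,M)\cong\Gamma(S^*\otimes_AM),\qquad \Hom_A(S^*,N)\cong\Gamma(N\otimes_AS).
\end{equation}
In particular the objects of $\cD$ are finitely presented, and $D\otimes-$ is exact.

\begin{defn}\label{classes}
A right module $E$ is \emph{acyclic} if $\Ext^1_A(S^*,E)=0$ for all $S\in\cS$. A right module $P$ is \emph{semi-projective} if $\Ext^1_A(P,E)=0$ for all acyclic $E$. A left module $F$ is \emph{flat} if $-\otimes_AF$ is exact, and \emph{semi-flat} if moreover $H^1(E\otimes_AF)=0$ for all acyclic $E$.
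\end{defn}

\begin{prop}[Bak]\label{bak}
In Setup~\ref{setup1} the following hold.
\begin{enumerate}
\item \cite[Lem.~4 and Thm.~2(1)]{Bak} Let $F$ be flat, and suppose that $\Gamma(\varphi\otimes_AF)$ is surjective for every epimorphism $\varphi$ in $\C_A$ with acyclic kernel. Then $F\in\dlim\cS$. In particular, semi-flat modules are in $\dlim\cS$.
\item \cite[Thm.~2(2)]{Bak} If $1$ is $\FP_2$, i.e.\ $H^1$ preserves direct limits, then every object of $\dlim\cS$ is semi-flat.
\item \cite[Prop.~2]{Bak} The semi-projective modules are the direct summands of transfinite extensions of objects of $\cS^*$.
\end{enumerate}
\end{prop}

\subsection{Flat modules}
We record a standard fact.

\begin{lemma}\label{pure}
An exact sequence $0\to M'\to M\to F\to0$ of left modules with $F$ flat stays exact under $N\otimes_A-$ for every $N$. If $M$ is flat, then so is $M'$.
\end{lemma}

\begin{proof}
Choose $0\to N'\to P\to N\to0$ with $P$ a direct sum of objects of $\cS^*$, so that $P\otimes_A-$ is exact. By the snake lemma, the kernel of $N\otimes_AM'\to N\otimes_AM$ is a quotient of the kernel of $N'\otimes_AF\to P\otimes_AF$, which is zero. If $M$ is flat, $-\otimes_AM'$ preserves monomorphisms because it is a subfunctor of $-\otimes_AM$.
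\end{proof}

Hence a bounded exact complex of flat objects stays exact under every tensor product. So tensoring with a bounded complex of flat objects defines a functor between bounded derived categories, and a quasi-isomorphism between two such complexes induces an isomorphism of these functors. All tensor products in derived categories in Section~\ref{sec:flat} are of this kind. Complexes are indexed cohomologically.

\section{Dualizable objects}\label{sec:dual}

Throughout this section we are in Setup~\ref{setup1}. The first lemma is familiar for vector bundles.

\begin{lemma}\label{kernel}
If $0\to K\to Q\to D\to0$ is exact and $Q,D\in\cD$, then $K\in\cD$.
\end{lemma}

\begin{proof}
For every $X\in\C_0$ the sequence
$$0\to D^*\otimes X\to Q^*\otimes X\to[K,X]$$
is exact. Let $T$ be the cokernel of $D^*\to Q^*$. Then $T\otimes-$ is the cokernel of a monomorphism of exact functors, so it is exact, and there is a natural monomorphism $T\otimes X\to[K,X]$.

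If $X$ is injective, then $\Hom(D',[-,X])\cong\Hom(D'\otimes-,X)$ is exact for all $D'\in\cD$. Since $\cD$ generates, $[Q,X]\to[K,X]$ is epi, and so $T\otimes X\cong[K,X]$. Both sides are left exact in $X$, so this holds for all $X$. Taking $X=1$ identifies $T$ with $K^*$, and the isomorphism with the canonical map $K^*\otimes X\to[K,X]$.
\end{proof}

\begin{defn}
A \emph{resolution of the unit} is an exact sequence
$$W=(\cdots\to Q_1\to Q_0\to1)$$
with all $Q_j\in\cD$, regarded as a complex with $1$ in degree $0$. We write $W_n$ for the subcomplex $(Q_{n-1}\to\cdots\to Q_0\to1)$ and $\xi_n\colon1\to W_n$ for the inclusion.
\end{defn}

The syzygies $K_0=1$ and $K_{n+1}=\ker(Q_n\to K_n)$ are dualizable by Lemma~\ref{kernel}. The inclusion $K_n[n]\to W_n$ is a quasi-isomorphism, so we can view $\xi_n$ as a morphism $1\to K_n[n]$ in $\Db(\C_0)$.

\begin{lemma}\label{lift}
Let $X\in\C_0$.
\begin{enumerate}
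\item Let $D\in\cD$ and $n\geq1$. For each $x\in\Ext^n(D,X)$ there is an exact sequence $0\to K\to Q\to D\to0$ in $\cD$ such that $x$ lies in the image of the connecting map from $\Ext^{n-1}(K,X)$.
\item Let $\cdots\to Y_1\to Y_0\to X\to0$ be exact. Each $\alpha\colon1\to X$ extends to a chain map to this sequence from some resolution of the unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\to D$ be an epimorphism with $D\in\cD$. Write $Y$ as a quotient of a direct sum of dualizable objects. As $D$ is finitely presented, a finite subsum $Q$ maps onto $D$. So there is an epimorphism $Q\to D$ that factors through $Y$, and its kernel is in $\cD$ by Lemma~\ref{kernel}.

For (1), apply this to the last map of a Yoneda extension representing $x$; then $x$ pulls back to zero on $Q$. For (2), suppose that a map from $K_n$ to the $n$th syzygy of $X$ has been constructed. Apply the above to the pullback of $Y_n$ along this map to obtain $Q_n\to Y_n$, and pass to kernels.
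\end{proof}

\begin{thm}\label{fp}
In Setup~\ref{setup1}, the functor $\Ext^n(D,-)$ preserves direct limits for every dualizable $D\in\C_0$ and every $n\geq0$. Consequently, $\dlim\cS$ is the class of semi-flat left $A$-modules.
\end{thm}

\begin{proof}
We use induction on $n$, for all $D$ at once. The case $n=0$ is known. Let $n\geq1$ and $X=\dlim X_i$. By Lemma~\ref{lift}(1), a class in $\Ext^n(D,X)$ comes from some $\Ext^{n-1}(K,X)=\dlim\Ext^{n-1}(K,X_i)$, and hence from some $\Ext^n(D,X_i)$.

Now let $x\in\Ext^n(D,X_i)$ map to zero in $\Ext^n(D,X)$. By Lemma~\ref{lift}(1) it is the image of some $y\in\Ext^{n-1}(K,X_i)$. The image of $y$ in $\Ext^{n-1}(K,X)$ lifts to $\Ext^{n-1}(Q,X)$. By induction, the image of $y$ in $\Ext^{n-1}(K,X_j)$ lifts to $\Ext^{n-1}(Q,X_j)$ for some $j\geq i$. So $x$ vanishes in $\Ext^n(D,X_j)$.

The last assertion now follows from Proposition~\ref{bak}.
\end{proof}

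\section{Flat and semi-flat modules}\label{sec:flat}

To compare $\dlim\cS$ with the flat modules we need $\cS$ to be large enough.

\begin{set}\label{setup2}
In Setup~\ref{setup1}, assume also that $S\otimes D\in\cS$ for all $S\in\cS$ and $D\in\cD$.
\end{set}

\begin{remark}
This holds for the class of all dualizable modules, and for the class of finite extensions of modules $A\otimes D$ with $D\in\cD$. Some such assumption is needed. On the projective plane over a field, the finite direct sums of line bundles satisfy Setup~\ref{setup1} with $A=1$. The tangent bundle is not a direct limit of them, since it is finitely presented and is not a direct summand of one.
\end{remark}

For the rest of this section we are in Setup~\ref{setup2}.

\begin{lemma}\label{vanish}
Let $E$ be acyclic and $i>0$.
\begin{enumerate}
\item $H^i(E\otimes_AP)=0$ if $P$ is a direct sum or a direct limit of objects of $\cS$.
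\item $\Ext^i_A(S^*,D\otimes E)=0$ for all $S\in\cS$ and $D\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S\in\cS$. For each $D\in\cD$ the module $S\otimes D^*$ is in $\cS$, so it is semi-flat. Thus
$$\Ext^1(D,E\otimes_AS)\cong H^1(E\otimes_AS\otimes D^*)=0.$$
By Lemma~\ref{lift}(1) and induction, $\Ext^i(D,E\otimes_AS)=0$ for all $D\in\cD$ and $i>0$. Take $D=1$ and apply Theorem~\ref{fp}.

(2) Injective modules are acyclic, so by (1) the $\delta$-functor $H^*(-\otimes_AS)$ is universal. By \eqref{adj} it is $\Ext^*_A(S^*,-)$. Now use $(D\otimes E)\otimes_AS\cong E\otimes_A(S\otimes D)$ and (1).
\end{proof}

Let $F$ be flat. Put $F_0=F$ and choose exact sequences
\begin{equation}\label{res}
0\to F_{m+1}\to P_m\to F_m\to0\qquad(m\geq0)
\end{equation}
in which $P_m$ is a direct sum of objects of $\cS$. By Lemma~\ref{pure}, each $F_m$ is flat and the sequences stay exact under $N\otimes_A-$. By Lemma~\ref{vanish}(1), the connecting maps give isomorphisms
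\begin{equation}\label{shift}
H^1(E\otimes_AF)\cong H^{m+1}(E\otimes_AF_m)\qquad\text{for acyclic }E.
\end{equation}

\begin{thm}\label{finitecd}
In Setup~\ref{setup2}, suppose that $1$ has finite projective dimension. Then $\dlim\cS$ is the class of flat left $A$-modules.
\end{thm}

\begin{proof}
The right-hand side of \eqref{shift} vanishes for large $m$. So every flat module is semi-flat, and Theorem~\ref{fp} applies.
\end{proof}

In general we do not need all of $H^{m+1}$ to vanish, but only certain classes. By a \emph{perfect complex} we mean a bounded complex of objects of $\cS^*$.

\begin{defn}
A right module $C$ is \emph{eventually perfect} if for every resolution of the unit there is an $n$ such that $\xi_n\otimes C\colon C\to W_n\otimes C$ factors in $\Db(\C_A)$ through a perfect complex.
\end{defn}

\begin{lemma}\label{sufficient}
Let $C$ be eventually perfect, $E$ acyclic and $F$ flat. For every $c\colon C\to E[1]$ in $\Db(\C_A)$, the induced map $\Gamma(C\otimes_AF)\to H^1(E\otimes_AF)$ is zero.
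\end{lemma}

\begin{proof}
Let $\alpha\colon1\to C\otimes_AF$. Choose sequences \eqref{res}, and let $f_m\colon F\to F_m[m]$ be the resulting morphisms. By \eqref{shift} it is enough to show that $(c\otimes_Af_m)\circ\alpha=0$ for some $m$.

The complex $C\otimes_AP_\bullet$ resolves $C\otimes_AF$ and has syzygies $C\otimes_AF_m$. By Lemma~\ref{lift}(2), $\alpha$ extends to a chain map from a resolution of the unit. On syzygies this gives maps $\beta_m\colon K_m\to C\otimes_AF_m$ with $(C\otimes_Af_m)\circ\alpha=\beta_m[m]\circ\xi_m$. Writing $\gamma_m=c\otimes_AF_m$, we get
\begin{equation}\label{product}
(c\otimes_Af_m)\circ\alpha=\pm\,\gamma_m[m]\circ\beta_m[m]\circ\xi_m.
\end{equation}

By assumption, some $\xi_n\otimes C$ factors through a perfect complex $L$. For $m\geq n$ the map $\xi_m$ factors through $\xi_n$, so
$$\xi_m\otimes c\colon C\longrightarrow K_m\otimes E[m+1]$$
also factors through $L$. Choose $m\geq n$ such that $L$ lies in degrees $\geq-m$. By Lemma~\ref{vanish}(2) there is no non-zero morphism $L\to K_m\otimes E[m+1]$. Hence $\xi_m\otimes c=0$, and applying $-\otimes_AF_m$ gives $\xi_m\otimes\gamma_m=0$.

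Finally, $K_m$ is dualizable, so $\beta_m=(\mathrm{ev}\otimes\mathrm{id})\circ(K_m\otimes\beta')$ for some map $\beta'\colon1\to K_m^*\otimes(C\otimes_AF_m)$. Up to sign, \eqref{product} is therefore the composite
$$(\mathrm{ev}\otimes\mathrm{id})\circ(\xi_m\otimes K_m^*\otimes\gamma_m)\circ\beta'.$$
The middle factor is isomorphic to $K_m^*\otimes(\xi_m\otimes\gamma_m)=0$.
\end{proof}

For the converse we must produce flat modules. We dualize a resolution of $C$, as J\o rgensen \cite{Jor} does over a ring, and then use $W$ to turn the resulting complex into a single module.

\begin{lemma}\label{necessary}
Suppose that every flat left module is in $\dlim\cS$. Then every right module that has a resolution by objects of $\cS^*$ is eventually perfect.
\end{lemma}

\begin{proof}
Let $\eps\colon P_\bullet\to C$ be such a resolution. It is the dual of a complex $S^\bullet=(S^0\to S^1\to\cdots)$ with terms in $\cS$. Let $W$ be a resolution of the unit, and set
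$$T=S^\bullet\otimes W,\qquad T_n=S^\bullet\otimes W_n\subseteq T,\qquad F=\ker(T^0\to T^1),$$
where total complexes are formed with direct sums.

We first show that $F$ is flat. By Lemma~\ref{pure}, $W$ stays exact after tensoring with any object of $\C_0$, and hence with any bounded complex. For a right module $N$, the complex $Y=N\otimes_AS^\bullet$ is the union of its bounded subcomplexes $\tau_{\leq j}Y$. So $N\otimes_AT=Y\otimes W$ is exact. Taking $N=A$ shows that $F$ is the cokernel of $T^{-2}\to T^{-1}$. For general $N$ it follows that
\begin{equation}\label{cycles}
N\otimes_AF\cong\ker(N\otimes_AT^0\to N\otimes_AT^1).
\end{equation}
The terms of $T$ are flat, so this is left exact in $N$, and $F$ is flat.

By \eqref{adj} there are isomorphisms of complexes
\begin{equation}\label{homcx}
\Gamma(N\otimes_AT_n)\cong\Hom_A(P_\bullet,W_n\otimes N),
\end{equation}
natural in $N$ and compatible with increasing $n$. For $N=C$ and $n=0$, the chain map $\eps$ gives a $0$-cycle in $\Gamma(C\otimes_AT_0)$. By \eqref{cycles} we may regard it as an element $e\in\Gamma(C\otimes_AF)$. In $\Gamma(C\otimes_AT_n)$ it corresponds to $(\xi_n\otimes C)\circ\eps$.

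Since $F\in\dlim\cS$, we have $e=(C\otimes_Au)(e')$ for some $V\in\cS$, $u\colon V\to F$ and $e'\in\Gamma(C\otimes_AV)$. By \eqref{adj}, $e'$ corresponds to a map $g\colon V^*\to C$. As $V$ is finitely presented, $u$ takes values in the direct summand $T_n^0$ of $T^0$ for some $n$. Thus $u$ is a $0$-cycle in $\Hom_A(V,T_n)\cong\Gamma(V^*\otimes_AT_n)$, and \eqref{homcx} turns it into a chain map $u'\colon P_\bullet\to W_n\otimes V^*$.

The map $g\otimes_AT_n$ sends this cycle to $(C\otimes_Au)(e')=e$, because both are the image of the coevaluation $1\to V^*\otimes_AV$ under $g\otimes_Au$. By naturality of \eqref{homcx},
$$(W_n\otimes g)\circ u'=(\xi_n\otimes C)\circ\eps.$$
Since $\eps$ is a quasi-isomorphism, $\xi_n\otimes C$ factors through the perfect complex $W_n\otimes V^*$.
\end{proof}

Recall that $\C_A$ is \emph{locally coherent} if kernels of maps between finitely presented objects are finitely presented.

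\begin{thm}\label{criterion}
In Setup~\ref{setup2}, if every finitely presented right $A$-module is eventually perfect, then $\dlim\cS$ is the class of flat left $A$-modules. The converse holds if the category of right $A$-modules is locally coherent.
\end{thm}

\begin{proof}
Objects of $\dlim\cS$ are always flat. Let $F$ be flat, let $0\to E\to N'\to N\to0$ be exact with $E$ acyclic, and let $\alpha\in\Gamma(N\otimes_AF)$. As $N$ is a direct limit of finitely presented modules, $\alpha$ comes from $\Gamma(C\otimes_AF)$ for some $C\to N$ with $C$ finitely presented. Apply Lemma~\ref{sufficient} to the composite $C\to N\to E[1]$. It shows that $\alpha$ maps to zero in $H^1(E\otimes_AF)$, so $\alpha$ lifts to $\Gamma(N'\otimes_AF)$. Hence $F\in\dlim\cS$ by Proposition~\ref{bak}(1).

If $\C_A$ is locally coherent, every finitely presented right module has a resolution by objects of $\cS^*$. So the converse follows from Lemma~\ref{necessary}.
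\end{proof}

\section{Examples}\label{sec:ex}

\subsection{\texorpdfstring{$\Ch(A)$}{Ch(A)}}
Let $\C_0=\Ch(\Ab)$, let $A$ be a ring, and let $\cS$ be the class of bounded complexes of finitely generated projective modules. The flat objects are the complexes of flat modules.

There is a resolution of the unit in which all $Q_j$ are contractible. For it, totalization $\Db(\Ch(A^{\mathrm{op}}))\to\mathsf D(A^{\mathrm{op}})$ turns $\xi_n\otimes C$ into an isomorphism. So an eventually perfect $A$-module is a retract of a perfect complex in $\mathsf D(A^{\mathrm{op}})$, and it therefore has a finite resolution by finitely generated projective modules. Conversely, if all finitely presented modules have such resolutions, then every finitely presented complex has a finite resolution by objects of $\cS^*$, and so is eventually perfect.

Theorem~\ref{criterion} thus recovers a result of Iacob and Iyengar \cite[Prop.~3.4 and Thm.~3.8]{II}. Over a right coherent ring, all complexes of flat left modules are semi-flat if and only if all finitely presented right modules have finite projective dimension.

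\begin{remark}\label{coherence}
The converse in Theorem~\ref{criterion} fails without coherence. Chase's ring \cite[(2.34)]{Lam} has weak global dimension at most one and is not right coherent. By the above, some finitely presented right module over it is not eventually perfect. Yet every complex of flat modules is semi-flat, being an extension of two complexes of flat modules with zero differential, namely its boundaries and its cycles.
\end{remark}

\subsection{\texorpdfstring{$\QCoh(X)$}{QCoh(X)} for a scheme}
Let $X$ be a quasi-compact quasi-separated scheme. It has the \emph{resolution property} if vector bundles generate $\QCoh(X)$. This holds, for instance, if $X$ has an ample family of line bundles. The dualizable objects of $\QCoh(X)$ are the vector bundles, and flatness has its usual meaning \cite[Prop.~4.7.5 and Lem.~4.6.2]{Br}. So if $X$ has the resolution property, Setup~\ref{setup2} holds with $\C_0=\QCoh(X)$, $A=\cO_X$ and $\cS=\cD$.

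We will use that every quasi-coherent sheaf on $X$ is a quotient of a flat one if and only if $X$ is semi-separated; see \cite[Sec.~2.4]{Mur} and \cite[Thm.~2.2]{SS}.

Suppose that $X$ is semi-separated and covered by affine opens $U_1,\dots,U_r$. Let $P$ be \emph{locally projective}, i.e.\ projective on every affine open. For an affine open $j\colon U\to X$ the functors $j^*$ and $j_*$ are exact, so $\Ext^i(P,j_*M)\cong\Ext^i(j^*P,M)=0$ for $i>0$. The \v Cech resolution then gives
\begin{equation}\label{cech}
\Ext^i_{\QCoh(X)}(P,-)=0\qquad\text{for }i\geq r.
\end{equation}

\begin{thm}\label{schemes}
A quasi-compact quasi-separated scheme has the resolution property if and only if it is semi-separated and every flat quasi-coherent sheaf on it is a direct limit of vector bundles.
\end{thm}

\begin{proof}
If $X$ has the resolution property, then it has enough flat sheaves and so is semi-separated. By \eqref{cech} the unit $\cO_X$ has finite projective dimension, and Theorem~\ref{finitecd} applies. Conversely, on a semi-separated $X$ every quasi-coherent sheaf is a quotient of a flat one, and a direct limit of vector bundles is a quotient of their direct sum.
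\end{proof}

Theorem~\ref{finitecd} also applies to any quasi-coherent algebra $A$, commutative or not, on a scheme with the resolution property. The flat $A$-modules are the direct limits of finite extensions of modules $A\otimes V$, with $V$ a vector bundle.

We now describe all three classes of Definition~\ref{classes}.

\begin{thm}\label{three}
Let $X$ be a quasi-compact quasi-separated scheme with the resolution property. There is a flat affine morphism $p\colon Y\to X$ from an affine scheme such that, in $\QCoh(X)$:
\begin{enumerate}
\item the semi-flat sheaves are the flat ones;
\item the acyclic sheaves are those with a resolution $\cdots\to p_*M_1\to p_*M_0\to E\to0$, where $M_i\in\QCoh(Y)$;
\item the semi-projective sheaves are the locally projective ones.
\end{enumerate}
In particular, every locally projective sheaf is a direct summand of a transfinite extension of vector bundles.
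\end{thm}

\begin{proof}
Part (1) follows from Theorems~\ref{fp} and~\ref{schemes}.

We construct $Y$ by the device of Jouanolou and Thomason \cite[Sec.~4]{Wei}. Let $I_i$ be a quasi-coherent ideal with zero set $X\setminus U_i$. Then $\bigoplus I_i\to\cO_X$ is epi, so some epimorphism $Q\to\cO_X$ from a vector bundle factors through it. Let $p\colon Y\to X$ be the scheme of splittings of $Q\to\cO_X$. It is flat and affine over $X$, and $B=p_*\cO_Y=\dlim_n\Sym^nQ^*$. The quotient $\bar B=B/\cO_X$ is filtered by the vector bundles $\Sym^n(Q^*/\cO_X)$, $n\geq1$.

The universal splitting gives an equation $1=\sum s_i$ on $Y$, where $s_i$ is a section of $I_i\cO_Y$. The open set $Y_{s_i}$ lies in the affine scheme $p^{-1}(U_i)$, so it is affine. Hence $Y$ is affine \cite[II Ex.~2.17]{Har}.

If $P$ is locally projective, then $p^*P$ is projective by Raynaud and Gruson \cite[II.3.1]{RG}. So $\Ext^i(P,p_*M)=0$ for $i>0$. By dimension shifting and \eqref{cech},
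\begin{equation}\label{orth}
\Ext^1(P,E)=0\quad\text{whenever $E$ has a resolution as in (2).}
\end{equation}
In particular such an $E$ is acyclic.

Conversely, let $E$ be acyclic, and consider the exact sequence
$$0\to[\bar B,E]\to[B,E]\to E$$
of internal homs in $\QCoh(X)$. The middle term is a $B$-module, so it has the form $p_*M_0$. For a vector bundle $V$ we have $\Ext^1(V\otimes\bar B,E)=0$ by Proposition~\ref{bak}(3). So $\Hom(V,[B,E])\to\Hom(V,E)$ is surjective. It follows that $[B,E]\to E$ is epi, and that $\Ext^1(V,[\bar B,E])$ embeds in $\Ext^1(V,p_*M_0)=0$. Thus $[\bar B,E]$ is again acyclic, and iterating proves (2).

By (2) and \eqref{orth}, locally projective sheaves are semi-projective. The converse and the last assertion follow from Proposition~\ref{bak}(3), since a transfinite extension of projective modules is projective.
\end{proof}

\begin{remark}
For the projective line over an algebraically closed field, part (3) is due to Enochs, Estrada and Garc\'\i a Rozas \cite{EEG}.
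\end{remark}

\subsection{\texorpdfstring{$\Ch(\QCoh(X))$}{Ch(QCoh(X))}}
A complex $F$ is \emph{K-flat} if $E\otimes F$ is exact for every exact complex $E$ of quasi-coherent sheaves. For affine schemes the next result is the theorem of Christensen and Holm \cite{CH}. A version with countably presented sheaves is in \cite{PS}.

\begin{cor}
On a quasi-compact quasi-separated scheme with the resolution property, the K-flat complexes of flat quasi-coherent sheaves are the direct limits of bounded complexes of vector bundles.
\end{cor}

\begin{proof}
Such direct limits are K-flat and have flat terms. For the converse, take $\C_0=\Ch(\QCoh(X))$, $A=1$, and $\cS=\cD$, the bounded complexes of vector bundles. Let $F$ be K-flat with flat terms. By Theorem~\ref{fp} it suffices to show that $\Ext^1_{\C_0}(1,E\otimes F)=0$ when $E$ is acyclic in the sense of Definition~\ref{classes}.

Let $V$ be a vector bundle. Testing $E$ against shifts of the cone of $\mathrm{id}_V$ gives $\Ext^1(V,E^n)=0$, so each $E^n$ is an acyclic sheaf. Testing against shifts of $V$ shows that $\Hom(V,E)$ is exact, so $E$ is exact. Hence $G=E\otimes F$ is exact.

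The terms of $G$ have no higher cohomology, by Theorem~\ref{schemes}, Lemma~\ref{vanish}(1) and Theorem~\ref{fp}. By \eqref{cech} and dimension shifting, neither do its cycles. So the complex $\Gamma(X,G)$ is exact. An extension of $1$ by $G$ splits in each degree, because $H^1(X,G^0)=0$. It is therefore classified by a class in the first cohomology of $\Gamma(X,G)$, and so it splits.
\end{proof}

\subsection{\texorpdfstring{$\QCoh(X)$}{QCoh(X)} for a stack}
Let $X$ be a quasi-compact algebraic stack with affine diagonal and the resolution property. Then $\mathsf D^+(\QCoh(X))\simeq\mathsf D^+_{\mathrm{qc}}(X)$ \cite[Thm.~C.1]{HNR}, so $H^i$ is sheaf cohomology. A smooth cover $q$ by an affine scheme is an affine morphism, and the projection formula for $q$ shows that flatness has its usual meaning. Setup~\ref{setup2} holds with $A=\cO_X$ and $\cS$ the vector bundles. By Theorem~\ref{finitecd}, flat sheaves are direct limits of vector bundles whenever $X$ has finite cohomological dimension, for example if $X$ is an algebraic space.

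Now let $X$ be noetherian, so that $\QCoh(X)$ is locally coherent. A point is \emph{singular} if a smooth chart is not regular above it. We use two facts about tame points.
\begin{itemize}
\item[(a)] A noetherian stack with affine stabilizers, all of whose points are tame, has finite cohomological dimension. This is due to Hall and Rydh \cite[Thm.~C]{HR}.
\item[(b)] Let $G$ be an affine algebraic group over an algebraically closed field $k$ of characteristic $p$. If $G$ is not linearly reductive, then it contains $\alpha_p$ or $\Z/p$.
\end{itemize}
For (b), note that by \cite[IV, \S3, 3.6 and 3.7]{DG} either $G^0$ contains $\alpha_p$, or $G^0$ is of multiplicative type and $\pi_0G$ has an element of order $p$. In the second case $G^0(k)$ is abelian and uniquely $p$-divisible, so this element lifts to one of order $p$ in $G(k)$.

The next lemma adapts an idea that Orlov \cite{Orl} used for schemes: in the singularity category, a sheaf is controlled by the closed set where it is not perfect.

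\begin{lemma}\label{tame}
If every singular point of $X$ is tame, then every coherent sheaf $C$ is eventually perfect.
\end{lemma}

\begin{proof}
Choose a resolution $P_\bullet\to C$ by vector bundles, with syzygies $\Omega^i$. The closed sets where $\Omega^i$ is not locally free decrease with $i$, so they are equal to a fixed closed set $Z$ for $i\geq a$, say. All points of $Z$ are singular. By (a), the reduced substack $Z$ has finite cohomological dimension.

Write $H^i_Z$ for cohomology with supports in $Z$. The local cohomology sheaves of a quasi-coherent sheaf $M$ vanish above a degree that is independent of $M$. Each of them is a direct limit of finite extensions of $\cO_Z$-modules. So there is a $d$ such that $H^i_Z(M)=0$ for all $i>d$ and all $M$.

Put $m=a+d+1$ and $\cH=P_\bullet^*\otimes\Omega^m$. This complex is $R\mathcal Hom(C,\Omega^m)$, so $H^i(\cH)=\Ext^i(C,\Omega^m)$ in hypercohomology. The resolution defines a class $\omega\in H^m(\cH)$, and the fibre of $\omega\colon C\to\Omega^m[m]$ is the perfect complex $(P_{m-1}\to\cdots\to P_0)$.

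The cohomology sheaves of $\tau_{>a}\cH$ are supported on $Z$, and $H^{m+1}_Z(\tau_{\leq a}\cH)=0$. Hence the image of $\omega$ in $H^m(\tau_{>a}\cH)=H^m_Z(\tau_{>a}\cH)$ lifts to a class $\eta\in H^m_Z(\cH)$. Let $\omega'\colon C\to\Omega^m[m]$ be the image of $\eta$ in $H^m(\cH)$, and let $L$ be its fibre.

The difference $\omega-\omega'$ comes from $H^m(\tau_{\leq a}\cH)$. Since $m>a$, it vanishes on every affine chart. So on such a chart $L$ is isomorphic to the fibre of $\omega$, and thus has finite Tor-dimension. By the resolution property, $L$ is isomorphic to a bounded complex of vector bundles.

Now take any resolution of the unit and any $n>d$. The class $\eta$ comes from $H^m_Z(\tau_{\leq m}\cH)$. The complex $W_n\otimes\tau_{\leq m}\cH$ has cohomology sheaves in degrees $\leq m-n$, so $H^m_Z(W_n\otimes\tau_{\leq m}\cH)=0$. Therefore $\xi_n\otimes\cH$ annihilates $\eta$, and hence $\omega'$. In other words, $(W_n\otimes\omega')\circ(\xi_n\otimes C)=0$. So $\xi_n\otimes C$ factors through the perfect complex $W_n\otimes L$.
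\end{proof}

\begin{lemma}\label{wild}
Let $f\colon X\to T$ be a flat morphism to a noetherian scheme. Suppose that $x\in X$ is not tame and that $T$ is singular at $t=f(x)$. Then some coherent sheaf on $X$ is not eventually perfect.
\end{lemma}

\begin{proof}
Represent $x$ by a point with values in an algebraically closed field $k$. By (b), its stabilizer contains a subgroup $H$ isomorphic to $\alpha_p$ or $\Z/p$. The resulting representable morphism $\iota\colon BH\to X$ is affine, because its composite with the finite flat cover $\Spec k\to BH$ is affine.

In both cases $\QCoh(BH)$ is the category of modules over $k[z]/(z^p)$. Hence $\Ext^i_H(k,k)=k$ for all $i\geq0$, and $\dim\Ext^i_H(M,k)\leq\dim M$ for every $H$-module $M$.

Let $\Lambda_\bullet\to k$ be a projective resolution over $H$. Apply Lemma~\ref{lift}(2) to the resolution $\iota_*\Lambda_\bullet\to\iota_*k$ and the map $\cO_X\to\iota_*k$. By adjunction, we obtain a resolution $W$ of the unit and chain maps
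$$\iota^*W_n\longrightarrow W'_n=(\Lambda_{n-1}\to\cdots\to\Lambda_0\to k)$$
that are the identity in degree $0$. As $W_n'/k$ is a complex of projective modules in degrees $-n,\dots,-1$, the map $\Ext^i_H(W'_n,k)\to\Ext^i_H(k,k)$ is surjective for $i\geq n$. So
\begin{equation}\label{onto}
\iota^*\xi_n\text{ induces a surjection }\Ext^i_H(\iota^*W_n,k)\to\Ext^i_H(k,k)=k\quad\text{for }i\geq n.
\end{equation}

Let $T'$ be the reduced closure of $t$, and put $C=f^*\cO_{T'}$. Since $f$ is flat and $f\iota$ factors through $\Spec k$, we have
$$\mathrm L\iota^*C\cong\bigoplus_{j\geq0}k^{b_j}[j],\qquad b_j=\dim_k\Tor_j^{\cO_{T,t}}(\kappa(t),k),$$
with trivial action of $H$. As $\cO_{T,t}$ is not regular, $b_j\geq1$ for all $j$.

Suppose that $\xi_n\otimes C$ factors through a perfect complex $L$, and apply the functor $\Ext^m_H(\mathrm L\iota^*(-),k)$. By \eqref{onto}, the image of $\xi_n\otimes C$ is a linear map of rank at least $b_0+\dots+b_{m-n}\geq m-n+1$. But it factors through $\Ext^m_H(\iota^*L,k)$, whose dimension is at most the sum of the ranks at $x$ of the terms of $L$. For large $m$ this is a contradiction.
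\end{proof}

\begin{thm}\label{stacks}
Let $X$ be a noetherian algebraic stack with affine diagonal and the resolution property. If every singular point of $X$ is tame, then every flat quasi-coherent sheaf on $X$ is a direct limit of vector bundles. The converse holds if $X$ is smooth over a noetherian scheme.
\end{thm}

\begin{proof}
Combine Theorem~\ref{criterion} with Lemmas~\ref{tame} and~\ref{wild}. For the converse, note that a smooth morphism takes singular points to singular points.
\end{proof}

The converse is false for general $X$, so Theorem~\ref{criterion} cannot be replaced by this condition on stabilizers.

\begin{ex}\label{node}
Let $k$ have characteristic $2$, let $\Z/2$ interchange the branches of the node $\Spec k[x,y]/(xy)$, and let $X$ be the quotient stack. The origin is singular and not tame. We show that every coherent sheaf $C$ is nevertheless eventually perfect.

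Let $\nu\colon\mathbb A^1\to X$ be the normalization, and let $\mathsf T$ be the Verdier quotient of $\Db(\QCoh(X))$ by the perfect complexes. For a resolution of the unit, the sequences $0\to K_{j+1}\to Q_j\to K_j\to0$ define natural transformations $\theta_j\colon K_j\otimes-\to K_{j+1}[1]\otimes-$ on $\mathsf T$. Up to sign, their composites are the maps $\xi_n\otimes-$. The sequences split on $\mathbb A^1$, so by the projection formula each $\theta_j$ vanishes on every $\nu_*M$.

The only simple sheaf supported at the origin is the cokernel of $\cO_X\to\nu_*\cO_{\mathbb A^1}$, and it is isomorphic to $\nu_*\cO_{\mathbb A^1}$ in $\mathsf T$. The kernel and cokernel of $C\to\nu_*\nu^*C$ are finite extensions of this simple sheaf. So in $\mathsf T$ the sheaf $C$ is an iterated extension of finitely many, say $\ell$, shifts of objects $\nu_*M$. By induction on $\ell$, any composite of $\ell$ consecutive $\theta_j$ vanishes on such an extension. Thus $\xi_\ell\otimes C$ vanishes in $\mathsf T$, as required.
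\end{ex}

\subsection{Representations}
Let $G$ be a flat affine group scheme of finite type over a commutative noetherian ring $R$. A \emph{lattice} is a representation of $G$ that is finitely generated and projective over $R$. The stack $BG$ has affine diagonal. It is smooth over $R$, because $\Spec R\to BG$ is faithfully flat and of finite presentation. So Theorem~\ref{stacks} gives:

\begin{cor}
Suppose that the lattices generate the category of representations of $G$. Then the following are equivalent:
\begin{enumerate}
\item every $R$-flat representation of $G$ is a direct limit of lattices;
\item for every prime $\p$ such that $R_\p$ is not regular, either $\kappa(\p)$ has characteristic zero or $G_{\kappa(\p)}$ is linearly reductive. \qed
\end{enumerate}
\end{cor}

The hypothesis holds for finite groups and for $\GL_n$. For a finite group, (2) says that $R$ is regular at every prime containing $|G|$. For $\GL_n$ with $n\geq2$, it says that $R$ is regular at every prime of positive residue characteristic. The smallest counterexamples to the Govorov--Lazard theorem obtained in this way are $G=\Z/2$ over $\Z/4$ and over $\mathbb F_2[x]/(x^2)$.

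\end{document}
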